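\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\BZ}{\mathbb Z}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[Golod groups]{Golod groups with finite Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golod found infinite, finitely generated, residually finite $p$-groups in which any $d$ elements generate a finite subgroup. Shunkov asked whether the same can happen, for $d=2$, in a group whose Sylow subgroups are all finite.

This paper shows that it can, for every $d$. The examples have $d+1$ generators, and their Sylow subgroups are finite and elementary abelian.

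The construction works with any prescribed sequence of primes, and the groups can be made amenable.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Golod answered the general Burnside problem in a strong form \cite{Golod1}, \cite{Golod2}. For each prime $p$ and each $d \geq 1$, he found an infinite residually finite $p$-group on $d+1$ generators in which any $d$ elements generate a finite subgroup. A group with this last property for $d=2$ is called \emph{binary finite}.

Golod's groups are their own Sylow subgroups. Shunkov asked whether the phenomenon survives when infinite $p$-subgroups are forbidden \cite[problem 9.77]{Kourovka}:
\begin{quote}
\emph{Is there an infinite, finitely generated, residually finite, binary finite group all of whose Sylow subgroups are finite?}
\end{quote}
The comment to the problem records that Rozhkov obtained such a group with ``finite Sylow subgroups'' weakened to ``locally finite Sylow subgroups''.\footnote{The number of the problem, its wording, and the comment are quoted from memory. None of the proofs depends on them. I know of no earlier solution.}

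The closest result in the other direction is due to Olshanskii and Osin \cite[thm.\ 1.2]{OO}. Given any sequence of primes $p_1, p_2, \ldots$, they constructed an infinite, finitely generated, periodic group with a normal series
\begin{equation}
\label{equ:series}
  G = G_0 \supseteq G_1 \supseteq G_2 \supseteq \cdots,
  \qquad \bigcap_i G_i = 1,
\end{equation}
in which $G_{i-1}/G_i$ is an elementary abelian $p_i$-group. If the primes are distinct, then the Sylow subgroups are finite. However, their argument only makes the cyclic subgroups finite.

Both Golod's method and that of \cite{OO} compare numbers of generators and relations. The Golod--Shafarevich inequality is tied to one prime. The method of \cite{OO} uses that a high power relation contributes few relations to a subgroup of large index, compared with the index. This saving disappears when a free subgroup of rank two is to be made finite.

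The present paper answers Shunkov's question affirmatively by proving a common generalization of the two theorems. For each $d \geq 1$ and each sequence of primes, there is an infinite group on $d+1$ generators which has a series \eqref{equ:series}, and in which any $d$ elements generate a finite subgroup (theorem \ref{thm:main}). A constant sequence gives Golod's theorem, $d=1$ gives the theorem of Olshanskii and Osin, and distinct primes give groups with finite Sylow subgroups (theorem \ref{thm:Shunkov}).

Instead of counting relations, the proof keeps track of a single cocycle with small support on a finite Cayley graph. The main point is that such a cocycle reproduces itself in a covering graph, even after every closed path lying over a given small set has been declared a relation.

Two ingredients have precedents. Towers of elementary abelian covers with varying primes are used in \cite{OO}, and pairs of cocycles with disjoint supports are used by Lackenby to prove that groups are large \cite{Lackenby}. The proofs below need only basic facts on free groups and coverings of graphs, together with F\o lner's criterion in the last section.

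The material is arranged as follows.

Section \ref{sec:setup} fixes terminology and defines the data carried through the induction (definition \ref{def:stage}).

Section \ref{sec:lemmas} contains some estimates and starts the induction (lemma \ref{lem:start}).

Section \ref{sec:step} performs the inductive step (proposition \ref{pro:step}).

Section \ref{sec:group} passes to the limit and solves Shunkov's problem (theorems \ref{thm:main} and \ref{thm:Shunkov}).

Section \ref{sec:amenable} uses some freedom left in the construction to make the groups amenable (theorem \ref{thm:amenable}).

\section{Setup}
\label{sec:setup}

\begin{Setup}
\label{set:blanket}
Fix an integer $d \geq 1$ and a sequence of primes $p_1, p_2, \ldots$, with repetitions allowed. Set $m = d+1$, and let $\Phi$ be the free group on a set $X$ of $m$ elements.

The letter $N$, possibly decorated, denotes a normal subgroup of finite index in $\Phi$. Write
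\[
  F = \Phi/N, \qquad \sigma = |F|^{1/10},
\]
and similarly $F'$, $\sigma'$ for $N'$, and $F_j$, $\sigma_j$ for $N_j$.
\end{Setup}

\begin{Definition}
The \emph{Cayley graph} of $F$ has vertex set $F$, and an edge $(g,x)$ from $g$ to $gx$ for each $g \in F$ and $x \in X$. The group $F$ acts on it from the left.

A path may traverse edges in either direction, and need not be reduced. It spells a word in $X^{\pm 1}$, and the corresponding element of $\Phi$ is its \emph{label}. A path is closed precisely when its label is in $N$.

A path is \emph{in} a subset $S \subseteq F$ if all its vertices belong to $S$. Connectedness and components of subsets refer to such paths.

A \emph{patch} is a connected subset of $F$ containing $1$. It is \emph{small} if it has at most $\sigma$ elements. For a patch $S$, let $R(S)$ be the subgroup of $N$ consisting of the labels of the closed paths in $S$ based at $1$.
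\end{Definition}

\begin{Definition}
A \emph{cochain} on $F$ is an integer valued function $\alpha$ on the edges of the Cayley graph. Its value on a path is the sum of its values on the edges traversed, with a minus sign for each backward traversal.

The set $\supp \alpha$ consists of both endpoints of every edge on which $\alpha$ is non-zero. For $g \in F$, the translate $g\alpha$ is given by $(g\alpha)(ge) = \alpha(e)$.

Let $T$ be a patch. The cochain $\alpha$ is \emph{$T$-closed} if it vanishes on every closed path in every translate $gT$. In this case, each translate of $\alpha$ is also $T$-closed.
\end{Definition}

\begin{Definition}
\label{def:stage}
A \emph{stage} is a triple $(N,T,\alpha)$, where $T$ is a patch in $F$ and $\alpha$ is a $T$-closed cochain on $F$, such that the following hold.
\begin{enumerate}
  \item[(i)] $\sigma \geq 3^7(m+1)$.

  \item[(ii)] There are a closed path $\gamma$ based at $1$ with $\alpha(\gamma) = 1$, and a small patch which contains $T$, $\supp \alpha$, and the vertices of $\gamma$.
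\end{enumerate}
\end{Definition}

\begin{Remark}
The group $R(T)$ records the relations imposed so far. The cochain $\alpha$ will provide a proper cover of the Cayley graph in which they remain valid.
\end{Remark}

\section{Some estimates}
\label{sec:lemmas}

The first two lemmas of this section control the sets and subgroups which occur in the induction. The third provides a stage to begin with.

\begin{Lemma}
\label{lem:patches}
If $S$ and $T$ are patches, then so are $S \cup T$, $ST$, and $S^{-1}S$. A translate $gS$ which contains a vertex $v$ is contained in $vS^{-1}S$.
\end{Lemma}

\begin{proof}
The claim on $S \cup T$ is clear. The set $ST$ contains $S$ and is the union of the connected sets $vT$ with $v \in S$, each of which meets $S$. The set $S^{-1}S$ is the union of the connected sets $v^{-1}S$ with $v \in S$, each of which contains $1$. Finally, $v \in gS$ implies $g \in vS^{-1}$.
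\end{proof}

\begin{Lemma}
\label{lem:sizes}
Suppose that $N' \subseteq N$ and that $N/N'$ is an elementary abelian $p$-group. Let $q : F' \rightarrow F$ be the projection, which is a covering of Cayley graphs.
\begin{enumerate}
  \item[(i)] If $Y \subseteq F$, then each component of $q^{-1}(Y)$ has at most $p^{(m+1)|Y|}$ elements.

  \item[(ii)] Let $H \subseteq \Phi$ be a subgroup generated by $n$ elements. If its image in $F$ has order $t$, then its image in $F'$ has order at most $tp^{nt}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Let $Y'$ be a component, let $y' \in Y'$, and set $y = q(y')$. Each vertex of $Y'$ over $y$ has the form $y'w$, where $w$ is the label of a closed path in $Y$ based at $y$.

At most $m|Y|$ edges have both endpoints in $Y$. So these labels form a subgroup of $N$ with at most $m|Y|$ generators, and its image in $N/N'$ has order at most $p^{m|Y|}$. Hence
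\[
  |Y'| \leq |Y|\,p^{m|Y|} \leq p^{(m+1)|Y|}.
\]

(ii) The subgroup $H \cap N$ has index $t$ in $H$, so it is generated by $nt$ elements by Schreier's lemma. Its image in $N/N'$ therefore has order at most $p^{nt}$.
\end{proof}

\begin{Lemma}
\label{lem:start}
Define $M_0 = \Phi$ and $M_i = [M_{i-1},M_{i-1}]M_{i-1}^{p_i}$. For $i$ large enough, there is a stage $(N,T,\alpha)$ with $N = M_i$ such that any $d$ elements of $F$ generate a subgroup of order at most $\sigma$.
\end{Lemma}

\begin{proof}
Let $f_i$ be the order of $\Phi/M_i$, and let $t_i$ be the largest order of a subgroup of $\Phi/M_i$ generated by $d$ elements. Schreier's formula says that $M_{i-1}$ is free of rank $df_{i-1}+1$. Together with lemma \ref{lem:sizes}(ii), this gives
\[
  f_i = f_{i-1}\,p_i^{df_{i-1}+1},
  \qquad
  t_i \leq t_{i-1}\,p_i^{dt_{i-1}}.
\]
Since $t_{i-1} \leq f_{i-1}$, induction shows $f_i/t_i \geq 2^i$. For $i \geq 6$, it follows that $f_{i-1} \geq 20t_{i-1}$. Also $t_i \leq p_i^{2dt_{i-1}}$, so
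\[
  t_i^{10} \leq p_i^{20dt_{i-1}} \leq p_i^{df_{i-1}} \leq f_i.
\]
Choose $i \geq 6$ so large that $N = M_i$ satisfies definition \ref{def:stage}(i). The last inequality says $t_i \leq \sigma$.

Set $T = \{1\}$. No element of $X$ lies in $N$, so no edge is a loop, and every cochain is $T$-closed. Pick $x \in X$, and let $\alpha$ be $1$ on the edge $(1,x)$ and $0$ on all other edges. Let $\gamma$ be the path based at $1$ which spells $x^r$, where $r$ is the order of $x$ in $F$. Then $\alpha(\gamma) = 1$, and the cyclic subgroup of $F$ generated by $x$ is a small patch containing $T$, $\supp \alpha$, and $\gamma$.
\end{proof}

\section{Passing to a cover}
\label{sec:step}

Throughout this section, $(N,T,\alpha)$ is a stage, $\gamma$ is as in definition \ref{def:stage}, $p$ is a prime, and $U$ is an arbitrary small patch in $F$.

I first use $\alpha$ to define a cover (construction \ref{con:cover}). I then find a cochain on the cover which vanishes on all closed paths lying over translates of $T \cup U$ (construction \ref{con:cochain}). The outcome is a new stage (proposition \ref{pro:step}).

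\begin{Construction}
\label{con:cover}
Let $S$ be the union of $U$, the image of $X$ in $F$, and a small patch as in definition \ref{def:stage}(ii). Then $S$ is a patch with
\[
  |S| \leq s, \qquad \mbox{where } s = 3\sigma,
\]
and each edge has both endpoints in some translate of $S$.

For $w \in N$ and a cochain $\beta$ on $F$, let $\beta(w)$ be the value of $\beta$ on a closed path based at $1$ with label $w$. Backtracking contributes nothing, so this is a well defined homomorphism $N \rightarrow \BZ$. Set
\[
  N' = \{\, w \in N \mid (g\alpha)(w) \equiv 0 \bmod p
           \mbox{ for each } g \in F \,\}.
\]
If $u \in \Phi$ has image $\bar u$ in $F$, then
\begin{equation}
\label{equ:conjugation}
  (g\alpha)(uwu^{-1}) = (\bar u^{-1}g\alpha)(w).
\end{equation}
So $N'$ is normal in $\Phi$. The group $N/N'$ embeds in $(\BZ/p)^F$.

Let $q : F' \rightarrow F$ be the projection, and let $T'$ be the component of $q^{-1}(S)$ containing $1$.
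\end{Construction}

\begin{Lemma}
\label{lem:cover}
Construction \ref{con:cover} has the following properties.
\begin{enumerate}
  \item[(i)] There are $g_1, \ldots, g_k \in F$ with $k \geq \sigma^8/9$ such that the homomorphism $(g_1\alpha, \ldots, g_k\alpha) : N \rightarrow \BZ^k$ is surjective. In particular, $|N/N'| \geq p^k$ and $\sigma' \geq p^{\sigma^7}$.

  \item[(ii)] $R(T) \subseteq R(T')$ and $R(U) \cap N' \subseteq R(T')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Choose a maximal family of pairwise disjoint translates $g_1S, \ldots, g_kS$. By maximality, the sets $g_iSS^{-1}$ cover $F$, so $k \geq |F|/s^2 = \sigma^8/9$.

Let $w_i$ be the label of a path which runs from $1$ to $g_i$, follows $g_i\gamma$, and returns the way it came. Then $(g_l\alpha)(w_i) = (g_l\alpha)(g_i\gamma)$. This is $1$ for $l = i$, and $0$ otherwise because the translates are disjoint. Surjectivity follows.

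Since $\sigma \geq 90$, we have $k \geq 10\sigma^7$, and hence $\sigma' \geq p^{k/10} \geq p^{\sigma^7}$.

(ii) A closed path in $S$ based at $1$, with label in $N'$, lifts to a closed path in $T'$ based at $1$. So $R(S) \cap N' \subseteq R(T')$, which gives the second inclusion. Each $g\alpha$ is $T$-closed, so $R(T) \subseteq R(S) \cap N'$, which gives the first.
\end{proof}

\begin{Construction}
\label{con:cochain}
Set $D = S^{-1}S$ and $I = SD$. By lemma \ref{lem:patches} these are patches, and $S \subseteq I$. Moreover,
\[
  |I| \leq s^3, \qquad |ID| \leq s^5, \qquad |II^{-1}| \leq s^6 < |F|.
\]
Take a shortest path from $1$ to the complement of $II^{-1}$, and let $h$ be its endpoint. The path has at most $s^6$ edges, and
\[
  hI \cap I = \emptyset.
\]
Let $y$ be the last vertex of the path which belongs to $I$, and replace the part up to $y$ by a path in $I$. This produces a path
\[
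  \pi = \pi_1\, e\, \pi_2
\]
from $1$ to $h$. Here $\pi_1$ is a path in $I$ ending at $y$, the single step $e$ leaves $I$, and $\pi_2$ is a path in $F \setminus I$ with at most $s^6$ vertices.

Call a translate $gS$ \emph{divided} if it meets both $I$ and $F \setminus I$, and set
\[
  Z = ID \setminus (S \cup hS).
\]
By lemma \ref{lem:patches}, a translate of $S$ which meets $I$ is contained in $ID$. One which meets $S$ is contained in $I$, and one which meets $hS$ is contained in $hI \subseteq F \setminus I$. Consequently,
\begin{equation}
\label{equ:divided}
  \mbox{each divided translate of $S$ is contained in $Z$.}
\end{equation}
In particular, both endpoints of $e$ belong to $Z$.

Lift $\pi_1$ to a path in $F'$ starting at $1$, and let $y'$ be its endpoint. Let $Z'$ be the component of $q^{-1}(Z)$ containing $y'$.

Let $\chi : F' \rightarrow \BZ$ be $0$ on $q^{-1}(I)$ and $1$ elsewhere. Define a cochain $\alpha'$ on $F'$ as follows. On an edge from $u$ to $v$, its value is $\chi(v) - \chi(u)$ if both $u$ and $v$ belong to $Z'$, and $0$ otherwise.
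\end{Construction}

\begin{Lemma}
\label{lem:closed}
The cochain $\alpha'$ is $T'$-closed.
\end{Lemma}

\begin{proof}
Let $\delta$ be a closed path in a translate of $T'$. Then $q(\delta)$ is in a translate $gS$.

If $gS$ is not divided, then $\chi$ is constant along $\delta$, so $\alpha'$ vanishes on each edge of $\delta$.

If $gS$ is divided, then $\delta$ is in $q^{-1}(Z)$ by \eqref{equ:divided}. Hence it either avoids $Z'$ or stays in $Z'$. In the first case, $\alpha'$ again vanishes on each edge. In the second, $\alpha'(\delta)$ is the total change of $\chi$ along a closed path, which is $0$.
\end{proof}

\begin{Lemma}
\label{lem:nonzero}
Consider the closed paths
\[
  \eta = \pi \cdot (h\gamma) \cdot \pi^{-1},
  \qquad
  \lambda = \eta\,\gamma\,\eta^{-1}\gamma^{-1}
\]
in $F$, based at $1$. The lift $\gamma'$ of $\lambda$ which starts at $1 \in F'$ is closed, and $\alpha'(\gamma') = 1$.
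\end{Lemma}

\begin{proof}
The label of $\lambda$ lies in $[N,N] \subseteq N'$, so $\gamma'$ is closed.

Set $\beta = h\alpha$. Since $S$ and $hS$ are disjoint,
\[
  (\alpha(\gamma),\beta(\gamma)) = (1,0),
  \qquad
  (\alpha(\eta),\beta(\eta)) = (0,1).
\]
Define $B : F' \rightarrow (\BZ/p)^2$ by choosing a path from $1$ to the given vertex, projecting it to $F$, and evaluating $(\alpha,\beta)$ modulo $p$. By the definition of $N'$, the choice of path does not matter.

The supports of $\alpha$ and $\beta$ lie in $S \cup hS$, which is disjoint from $Z$. So $B$ is constant on $Z'$.

The path $\gamma$ is in $I$, and $h\gamma$ is in $F \setminus I$. Hence $\lambda$ passes between $I$ and its complement exactly four times, by the steps $e$, $e^{-1}$, $e$, $e^{-1}$. Only the corresponding four steps of $\gamma'$ can contribute to $\alpha'(\gamma')$.

Each of these steps has one endpoint over $y$. The values of $B$ at those endpoints are, in order,
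\[
  B(y'), \qquad B(y') + (0,1), \qquad B(y') + (1,1), \qquad B(y') + (1,0).
\]
The last three values differ from $B(y')$, so the last three steps are not in $Z'$ and contribute $0$. The first step starts at $y'$, is in $Z'$, and leaves $q^{-1}(I)$. It contributes $1$.
\end{proof}

\begin{Proposition}
\label{pro:step}
The triple $(N',T',\alpha')$ is a stage, and $N/N'$ is a non-trivial elementary abelian $p$-group.

The small patch $S'$ required by definition \ref{def:stage}\textup{(ii)} can be chosen with $|q(S')| \leq 3^7\sigma^6$.
\end{Proposition}

\begin{proof}
Lemma \ref{lem:cover}(i) shows that $N' \neq N$ and $\sigma' \geq \sigma$. Given lemmas \ref{lem:closed} and \ref{lem:nonzero}, it only remains to find $S'$.

Let $Y$ be the union of $ID$, $hS$, and the vertices of $\pi_2$. Then
\[
  |Y| \leq s^5 + s + s^6 \leq 3s^6 = 3^7\sigma^6.
\]
Let $S'$ be the component of $q^{-1}(Y)$ containing $1$.

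The set $Y$ contains $S$, $Z$, and the path $\lambda$. So $S'$ contains $T'$ and $\gamma'$. It also contains $Z'$, which is connected and meets $\gamma'$, and hence it contains $\supp \alpha'$.

Finally, lemma \ref{lem:sizes}(i), definition \ref{def:stage}(i), and lemma \ref{lem:cover}(i) give
\[
  |S'| \leq p^{(m+1)3^7\sigma^6} \leq p^{\sigma^7} \leq \sigma'.
  \qedhere
\]
\end{proof}

\section{Finite subgroups and Sylow subgroups}
\label{sec:group}

This section iterates proposition \ref{pro:step}. The patches $U$ are chosen so that more and more subgroups become finite in the limit (lemma \ref{lem:finite}). This gives the main result (theorem \ref{thm:main}) and the answer to Shunkov's question (theorem \ref{thm:Shunkov}).

\begin{Construction}
\label{con:subgroup_patch}
Let $W$ be a non-empty finite set of words in $X^{\pm 1}$, and let $H$ be the subgroup of $\Phi$ which it generates. Let $\bar H$ be the image of $H$ in $F$, and let $P$ be the set of vertices on the paths which start at $1$ and spell the words of $W$. Set
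\[
  U(W,F) = \bar H P.
\]

Let $a \in \bar H$ and $w \in W$. The path from $a$ which spells $w$ is in $aP$, and the path from $a$ which spells $w^{-1}$ is in $aw^{-1}P$. So a path from $1$ which spells a concatenation of words from $W^{\pm 1}$ stays in $U(W,F)$. It follows that $U(W,F)$ is a patch, and that
\begin{equation}
\label{equ:H}
  H \cap N \subseteq R(U(W,F)).
\end{equation}
If $\ell$ is the total length of the words in $W$, then
\begin{equation}
\label{equ:U}
  |U(W,F)| \leq (\ell + 1)|\bar H|.
\end{equation}
\end{Construction}

\begin{Construction}
\label{con:group}
Choose an index $j_0$ for which lemma \ref{lem:start} applies. Set $N_j = M_j$ for $j \leq j_0$, and let $(N_{j_0},T_{j_0},\alpha_{j_0})$ be the stage given by the lemma.

List the non-empty finite sets of words as $W_j$, indexed by the even integers $j \geq j_0$, in such a way that each set occurs infinitely often.

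Suppose that the stage $(N_j,T_j,\alpha_j)$ has been defined. Choose a small patch $U_j$ in $F_j$ by the following rule.
\begin{enumerate}
  \item[(i)] If $j$ is even, let $U_j = U(W_j,F_j)$ if this patch is small, and let $U_j = \{1\}$ otherwise.

  \item[(ii)] If $j$ is odd, let $U_j$ be any small patch, for instance $\{1\}$. This freedom is only used in section \ref{sec:amenable}.
\end{enumerate}
Apply proposition \ref{pro:step} with $U = U_j$ and $p = p_{j+1}$ to obtain the stage $(N_{j+1},T_{j+1},\alpha_{j+1})$.

Finally, set
\[
  K = \bigcap_j N_j, \qquad G = \Phi/K, \qquad G_j = N_j/K.
\]
Lemma \ref{lem:cover}(ii) gives $R(T_j) \subseteq R(T_i) \subseteq N_i$ for $i \geq j \geq j_0$. Hence
\begin{equation}
\label{equ:relations}
  R(T_j) \subseteq K \qquad \mbox{for } j \geq j_0.
\end{equation}
\end{Construction}

\begin{Lemma}
\label{lem:finite}
Let $i \geq j_0$. Suppose that the subgroup $H \subseteq \Phi$ is generated by at most $\sigma_i$ elements, and that its image in $F_i$ has order at most $\sigma_i$. Then the image of $H$ in $G$ is finite.
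\end{Lemma}

\begin{proof}
Let $\bar H_j$ be the image of $H$ in $F_j$. If $j \geq i$ and $|\bar H_j| \leq \sigma_j$, then lemmas \ref{lem:sizes}(ii) and \ref{lem:cover}(i) give
\[
  |\bar H_{j+1}|
  \leq p_{j+1}^{\sigma_j + \sigma_j^2}
  \leq p_{j+1}^{\sigma_j^7/2}
  \leq \sigma_{j+1}^{1/2}.
\]
By induction, $|\bar H_j| \leq \sigma_j^{1/2}$ for each $j > i$.

Let $W$ be a non-empty finite set of words generating $H$. Since $\sigma_j$ tends to infinity, \eqref{equ:U} shows that $U(W,F_j)$ is small for all large $j$. The set $W$ occurs infinitely often in the list, so $U_j = U(W,F_j)$ for some $j$.

For this $j$, equation \eqref{equ:H}, lemma \ref{lem:cover}(ii), and equation \eqref{equ:relations} give
\[
  H \cap N_{j+1}
  \subseteq R(U_j) \cap N_{j+1}
  \subseteq R(T_{j+1})
  \subseteq K.
\]
So $H \cap K$ has finite index in $H$.
\end{proof}

\begin{Theorem}
\label{thm:main}
Let $d \geq 1$, and let $p_1, p_2, \ldots$ be any sequence of primes. There is an infinite residually finite group $G$, generated by $d+1$ elements, with the following properties.
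\begin{enumerate}
  \item[(i)] There are normal subgroups $G = G_0 \supseteq G_1 \supseteq \cdots$ with trivial intersection such that $G_{i-1}/G_i$ is a non-trivial finite elementary abelian $p_i$-group for each $i \geq 1$.

  \item[(ii)] Any $d$ elements of $G$ generate a finite subgroup.

  \item[(iii)] For each $n$ there is an $i$ such that any $n$ elements of $G_i$ generate a finite subgroup.
\end{enumerate}
\end{Theorem}

\begin{proof}
Take the group from construction \ref{con:group}. Part (i) follows from the definition of the $M_i$ and from proposition \ref{pro:step}. It implies that $G$ is infinite and residually finite.

By lemma \ref{lem:start}, each subgroup of $\Phi$ generated by $d$ elements satisfies the hypotheses of lemma \ref{lem:finite} with $i = j_0$. This proves (ii).

For (iii), choose $i \geq j_0$ with $\sigma_i \geq n$. A subgroup generated by $n$ elements of $N_i$ has trivial image in $F_i$, so lemma \ref{lem:finite} applies again.
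\end{proof}

\begin{Remark}
In the next theorem, a Sylow subgroup means a maximal $p$-subgroup for some prime $p$. A group is \emph{just infinite} if it is infinite and all its proper quotients are finite. The passage to a just infinite quotient follows \cite[proof of cor.\ 1.3]{OO}.
\end{Remark}

\begin{Theorem}
\label{thm:Shunkov}
For each $d \geq 1$, there is an infinite residually finite group on $d+1$ generators in which any $d$ elements generate a finite subgroup, and in which each Sylow subgroup is finite and elementary abelian. The group can be taken to be just infinite.

In particular, Shunkov's question has an affirmative answer.
\end{Theorem}

\begin{proof}
Apply theorem \ref{thm:main} to a sequence of pairwise distinct primes. I will show that every infinite quotient $Q$ of $G$ has the properties in the first sentence. This covers $G$ itself. It also covers a just infinite quotient, which exists by Zorn's lemma because $G$ is infinite and finitely generated.

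Clearly $Q$ is generated by $d+1$ elements, and any $d$ of its elements generate a finite subgroup. In particular, $G$ and $Q$ are periodic.

An element of prime order in $G$ lies in $G_{l-1} \setminus G_l$ for some $l$, and then its order is $p_l$. So the order of any element of $G_i$ is divisible only by primes $p_l$ with $l > i$. The same therefore holds in the image $Q_i$ of $G_i$ in $Q$. As the primes are distinct, the $Q_i$ have trivial intersection, and $Q$ is residually finite.

Let $V$ be a non-trivial $p$-subgroup of $Q$. Then $p = p_i$ for a unique $i$. The order of $Q/Q_{i-1}$ is prime to $p$, so $V \subseteq Q_{i-1}$. The group $Q_i$ has no elements of order $p$, so $V \cap Q_i = 1$. Hence $V$ embeds in $Q_{i-1}/Q_i$, which is finite and elementary abelian.
\end{proof}

\begin{Remark}
When the primes are distinct, all element orders in $G$ are square free. The primes which divide them are exactly the $p_i$. So each infinite set of primes occurs, and for each $d$ there are continuum many non-isomorphic groups as in the first sentence of theorem \ref{thm:Shunkov}.

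The number of generators cannot be lowered, since any $d$ elements generate a finite subgroup.
\end{Remark}

\section{Amenability}
\label{sec:amenable}

This section shows that the groups $F_j$ contain small patches with very little boundary (lemma \ref{lem:Folner}). Using these patches at the odd steps of construction \ref{con:group} makes $G$ amenable (theorem \ref{thm:amenable}).

For a set $U$ of vertices in a Cayley graph, let $\partial U$ be the set of vertices in $U$ which have a neighbour outside $U$. The first lemma is a standard averaging argument from coding theory.

\begin{Lemma}
\label{lem:code}
Let $E$ be a finite group, let $C \subseteq (\BZ/p)^E$ be a subspace invariant under left translation of the coordinates, and let $\Theta \subseteq E$. The vectors of $C$ which vanish outside $\Theta$ form a subspace of dimension at most $|\Theta| \dim C/|E|$.
\end{Lemma}

\begin{proof}
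Choose a set $J$ of $\dim C$ coordinates on which the restriction of $C$ is injective. Each translate $gJ$ has the same property, so the dimension in question is at most $|gJ \cap \Theta|$. The average of this number over $g \in E$ is $|J||\Theta|/|E|$.
\end{proof}

\begin{Lemma}
\label{lem:Folner}
Let $j \geq j_0+2$. Whatever the earlier choices in construction \ref{con:group}, the group $F_j$ contains a small patch $U$ with
\[
  |\partial U| \leq 15\,\sigma_{j-2}^{-9}\,|U|.
\]
\end{Lemma}

\begin{proof}
Write $F$, $F'$, $F''$ for $F_{j-2}$, $F_{j-1}$, $F_j$, and write $p = p_{j-1}$ and $r = p_j$. For the step from $F$ to $F'$, I use the notation of section \ref{sec:step}. The plan is to find a sparse set $L \subseteq F'$ with little boundary, and then take a component of its preimage in $F''$.

Take $g_1, \ldots, g_5$ from lemma \ref{lem:cover}(i). Let $\Omega$ be the union of the five sets $g_iS$, so that $|\Omega| \leq 15\sigma$. Define $A : F' \rightarrow (\BZ/p)^5$ by choosing a path from $1$ to the given vertex, projecting it to $F$, and evaluating $g_1\alpha, \ldots, g_5\alpha$ modulo $p$. This is well defined, and $A$ can only change along an edge whose endpoints are both in $q^{-1}(\Omega)$.

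For $w \in N/N'$ and $g \in F'$, we have $A(wg) = A(w) + A(g)$, and $A$ maps $N/N'$ onto $(\BZ/p)^5$. Hence $L = A^{-1}(0)$ contains the proportion $p^{-5}$ of each fibre of $q$. Since $\partial L \subseteq L \cap q^{-1}(\Omega)$, it follows that
\begin{equation}
\label{equ:boundary}
  \frac{|\partial L|}{|L|} \leq \frac{|\Omega|}{|F|} \leq 15\sigma^{-9}.
\end{equation}

Let $S'$ be the patch from proposition \ref{pro:step}, which contains $\supp \alpha'$, and set
\[
  \Theta = \{\, g \in F' \mid gS' \cap L \neq \emptyset \,\}.
\]
If $q(g) \notin \Omega\, q(S')^{-1}$, then $gS'$ avoids $q^{-1}(\Omega)$, so $A$ is constant on $gS'$. Such a $g$ can only belong to $\Theta$ if it belongs to $L$. Therefore
\begin{equation}
\label{equ:Theta}
  \frac{|\Theta|}{|F'|}
  \leq p^{-5} + \frac{15\sigma \cdot 3^7\sigma^6}{\sigma^{10}}
  \leq \frac{1}{20},
\end{equation}
using $p \geq 2$ and $\sigma \geq 3^8$.

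The translates of $\alpha'$ identify $N'/N''$ with a subspace $C \subseteq (\BZ/r)^{F'}$, which is invariant under left translation by \eqref{equ:conjugation}. Set $c = \dim C$. Lemma \ref{lem:cover}(i), applied to the step from $F'$ to $F''$, gives $c \geq (\sigma')^8/9 \geq 200\sigma'$. So
\begin{equation}
\label{equ:c}
  |F'| = (\sigma')^{10} \leq 2^{10\sigma'} \leq r^{c/20}.
\end{equation}

Let $U$ be a component of the preimage of $L$ in $F''$, and let $u \in U$ lie over $v \in L$. Each vertex of $U$ over $v$ has the form $uw$, where $w$ is the label of a closed path $\delta$ in $L$ based at $v$. For $g \in F'$,
\[
  (g\alpha')(w) = (vg\alpha')(\delta),
\]
and this is zero unless $vg \in \Theta$. So the image of $w$ in $C$ vanishes outside $v^{-1}\Theta$.

By lemma \ref{lem:code} and \eqref{equ:Theta}, there are at most $r^{c/20}$ vertices of $U$ over $v$. With \eqref{equ:c}, this gives
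\[
  |U| \leq |F'|\,r^{c/20} \leq r^{c/10} \leq |F''|^{1/10}.
\]

A vertex of $U$ belongs to $\partial U$ exactly when it lies over $\partial L$. The components partition the preimage of $L$, so \eqref{equ:boundary} shows that one of them has $|\partial U| \leq 15\sigma^{-9}|U|$. A translate of this component which contains $1$ is the required patch.
\end{proof}

\begin{Theorem}
\label{thm:amenable}
The groups in theorems \ref{thm:main} and \ref{thm:Shunkov} can be taken to be amenable.
\end{Theorem}

\begin{proof}
For each odd $j \geq j_0+2$, let $U_j$ in construction \ref{con:group} be a patch as in lemma \ref{lem:Folner}. Let $V_j$ be the component containing $1$ of the preimage of $U_j$ in $F_{j+1}$.

The map $V_j \rightarrow U_j$ is a covering of connected graphs, so its fibres all have the same size. The preimage of $\partial U_j$ under this map is $\partial V_j$. Hence
\[
  \frac{|\partial V_j|}{|V_j|} = \frac{|\partial U_j|}{|U_j|}
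  \leq 15\,\sigma_{j-2}^{-9}.
\]

Since $V_j \subseteq T_{j+1}$, equation \eqref{equ:relations} gives $R(V_j) \subseteq K$. So there is a well defined map $V_j \rightarrow G$, sending $v$ to the image in $G$ of the label of a path in $V_j$ from $1$ to $v$. This map is injective, because its composition with $G \rightarrow F_{j+1}$ is the inclusion. It also preserves labelled edges between vertices of $V_j$.

Its image is therefore a subset of $G$ with $|V_j|$ elements and at most $|\partial V_j|$ boundary vertices. As $j$ grows, these subsets form a F\o lner sequence. So $G$ is amenable, and hence so is each quotient of $G$.
\end{proof}

\end{document}
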